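\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\NF}{\mathcal N}
\newcommand{\ii}{{\rm i}}
\newcommand{\Sep}[1]{\textup{(Sep$_{#1}$)}}
\newcommand{\Ord}[1]{\textup{(Ord$_{#1}$)}}

\begin{document}

\title[The energy graph for arbitrary tangential sites]{The energy graph of the non linear Schr\"odinger equation for arbitrary tangential sites}
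\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the completely resonant cubic NLS on a torus, we show that the finite blocks of the normal form have irreducible and distinct characteristic polynomials for \emph{every} set of tangential sites, and not only for a generic one. For the non--linearity $|u|^{2q}u$ with $q$ odd we show, again for every set of sites, that these blocks have distinct eigenvalues. The proof combines a $2$--adic form of perturbation theory with elementary Euclidean geometry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the completely resonant non linear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
\ii u_t-\Delta u=|u|^{2q}u
\end{equation}
on the torus $\T^n$; the cubic equation is the case $q=1$. We examine the spectrum of the normal form constructed for \eqref{nls} by M.~Procesi and C.~Procesi \cite{PP}. The main results are Theorems \ref{T1} and \ref{T2}, and their dynamical content is Corollary \ref{dyn}. The two theorems concern explicit matrices, which we define in full in \S\ref{prel}.

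We first recall where these matrices come from. One step of Birkhoff normal form replaces \eqref{nls}, up to higher order terms, by its resonant part. Choose a finite set $S=\{v_1,\dots,v_m\}\subset\Z^n$ of \emph{tangential sites}. It is \emph{complete} if the span of the corresponding Fourier modes is invariant for the resonant system. It is \emph{integrable} if on this span the Hamiltonian depends only on the actions $\xi_i=|u_{v_i}|^2$. For $q=1$ the two conditions together say that no three points of $S$ form a right angle. When they hold we have a family of invariant tori parametrized by $\xi$, and the \emph{normal form} $\NF$ is the quadratic Hamiltonian which governs the motion near these tori.

\subsection{Structural stability}
To continue the tori to linearly stable solutions of \eqref{nls}, one wants the eigenvalues of $ad(\NF)$ to be non--zero and distinct. These are the first and second Melnikov conditions. Here $ad(\NF)$ acts on the space $F^{0,1}$ of functions which are linear in the normal variables and commute with mass and momentum. The non--zero entries of its matrix define a graph $\Lambda_S$, whose connected components are the \emph{blocks}. Each finite set $A$ of vertices has a characteristic polynomial $\chi_A\in\Z[t,\xi_1,\dots,\xi_m]$.

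\subsubsection{Stability for the NLS}
M.~Procesi, C.~Procesi and Nguyen Bich Van \cite[Theorem 1]{PPN} proved that, for $q=1$ and \emph{generic} $S$, the polynomials of the blocks are distinct and irreducible over $\Z$. This is the basis of the KAM theorem of \cite{PP2}. Generic means that $S$ satisfies a very long list of polynomial inequalities. These force each block to consist of at most $n+1$ affinely independent vertices (see \cite{P} for a revised account). The proof of irreducibility in \cite{PPN} rests on this independence, and proceeds by a case analysis completed by computer algebra. For $q>1$, graphs with one edge are treated in \cite{V}, while \cite{PP3} carries out a KAM scheme which tolerates multiple eigenvalues. In all these works $S$ is generic.

Without genericity the blocks can be much larger, and far from affinely independent. If $S$ is the standard basis of $\Z^n$, which is complete and integrable, there is a block with at least $(n-1)!$ vertices (Example \ref{simplex}). We prove that, nevertheless, no hypothesis on $S$ is needed.

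\begin{theorem}[Separation and irreducibility for all sites]\label{T1}
Let $q=1$ and let $S$ be any finite subset of $\R^n$. For every finite connected set $A$ of vertices of $\Lambda_S$, in particular for every finite block, $\chi_A$ is irreducible in $\C[t,\xi_1,\dots,\xi_m]$. Different sets $A$ have different polynomials.
\end{theorem}

Real sites are allowed, so all flat tori are covered. The proof also works in higher degree. Each edge of $\Lambda_S$ is a vector of $\Z^m$, and we call it \emph{binary} if it has exactly two non--zero coordinates. For $q=1$ all edges are binary, so Theorem \ref{T1} is a special case of the following.

\begin{theorem}\label{T2}
Let $q$ be odd, let $S$ be any finite subset of $\R^n$, and let $A,A'$ be finite connected sets of vertices of $\Lambda_S$.
\begin{enumerate}
\item[(i)] The polynomial $\chi_A$ has no multiple factor.
\item[(ii)] If $A\cap A'=\emptyset$, then $\chi_A$ and $\chi_{A'}$ are coprime. If $\chi_A=\chi_{A'}$, then $A=A'$.
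\item[(iii)] If $A$ is connected by its binary edges, then $\chi_A$ is irreducible over $\C$.
\end{enumerate}
\end{theorem}

From \cite{PPN} we take the idea of setting the variables $\xi_i$ to zero one at a time, and of proving separation and irreducibility in a single induction. A factor $U$ of $\chi_A$ then determines, for each $i$, the set $B_i\subset A$ of the vertices which account for $U|_{\xi_i=0}$. The whole problem is to show that $B_i$ does not depend on $i$.

We compare $B_i$ and $B_j$ near $\xi_i=\xi_j=0$, where eigenvalues come together at most in pairs. If $B_i\ne B_j$, two of them must have a contact of an exceptional kind. We compute the relevant Rayleigh--Schr\"odinger coefficients modulo $4$, which sharpens the parity test of \cite{PPN}, and so turn this contact into a configuration of four vertices. This is done in Part 2. In Part 1 we show that these configurations cannot occur: one attached to a segment $v_iv_j$ would produce another, attached to a longer segment.

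\subsubsection{Dynamical consequences}
The following statement was obtained in \cite{PPN} for $q=1$ and generic $S$. We prove it in \S\ref{pdyn}.

\begin{corollary}\label{dyn}
Let $q$ be odd and let $S\subset\Z^n$ be complete and integrable, with all blocks finite.
\begin{enumerate}
\item[(i)] For $\xi$ outside a countable union of algebraic hypersurfaces, the eigenvalues of $ad(\NF)$ on $F^{0,1}$ are non--zero and distinct.
\item[(ii)] On a non--empty open subset of $\R^m_+$ they all lie on the imaginary axis.
\end{enumerate}
\end{corollary}

\begin{remark}
The blocks are finite for generic $S$ by \cite{PP}. They are also finite whenever the $v_i$ are affinely independent, because the energy \eqref{energy} is then a proper function. An infinite block has no characteristic polynomial, and our theorems apply only to its finite connected subsets.
\end{remark}

\begin{remark}
One would like to have Theorem \ref{T1} for all $q$, and we do not prove this. For odd $q\ge3$ we obtain distinct eigenvalues for all finite blocks, but irreducibility only under the assumption in (iii). For even $q$ the congruences \eqref{odd} fail and our argument does not apply.
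\end{remark}

\section{Preliminaries}\label{prel}

\subsection{The graph $\Lambda_S$}
Let $v_1,\dots,v_m$ be the distinct points of $S\subset\R^n$ and let $e_1,\dots,e_m$ be the basis of $\Z^m$. For $w\in\Z^m$ put $\eta(w)=\sum_iw_i$ and $\pi(w)=\sum_iw_iv_i$.

\begin{definition}
A \emph{vertex} is an element $w\in\Z^m$ such that $\eta(w)=\pm1$ and $k(w):=\eta(w)\pi(w)\notin S$. The sign $\eta(w)$ is its \emph{color}, and its \emph{energy} is
\begin{equation}\label{energy}
E(w)=\eta(w)|k(w)|^2-\sum_iw_i|v_i|^2 .
\end{equation}
Two distinct vertices $w,y$ are joined in $\Lambda_S$ if $E(w)=E(y)$ and $\sum_i|w_i-y_i|\le2q$. The edge $y-w$ is \emph{black} if $w,y$ have the same color and \emph{red} otherwise.
\end{definition}

The vertices index the frequency basis of $F^{0,1}$. In the notation of \cite{PPN}, the vertex $w$ is the group element $-w$ if $\eta(w)=1$ and $w\tau$ if $\eta(w)=-1$, and $E=2K$. A finite set of vertices of equal energy is called \emph{isoenergetic}. Every finite connected set is isoenergetic.

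\begin{example}\label{simplex}
Let $S$ be the standard basis of $\Z^n$, $n\ge3$, so that $E(w)=\eta(w)(|w|^2-1)$. Exchanging two coordinates which differ by $1$ is an edge. So the block of $(1,2,\dots,n-1,1-\binom n2)$ contains all the permutations of its first $n-1$ coordinates.
\end{example}

\subsection{The matrix structure of $ad(\NF)$}
Put $x_i=\sqrt{\xi_i}$, $u=\sum_ix_i\zeta_i$ and $\bar u=\sum_ix_i\zeta_i^{-1}$. Write $[f]_\ell$ for the coefficient of $\zeta^\ell$ in $f$, and define
\[
c(\ell)=(q+1)[u^q\bar u^q]_\ell\quad\text{if }\eta(\ell)=0,\qquad
c(\ell)=c(-\ell)=q[u^{q+1}\bar u^{q-1}]_\ell\quad\text{if }\eta(\ell)=2 .
\]
Set $\mu_i=c(2e_i)$. For an isoenergetic set $A$ let $C=C_A$ be the matrix with entries
\begin{equation}\label{matrix}
C_{ww}=\sum_iw_i\mu_i,\qquad C_{wy}=\eta(y)\,c(w-y)\quad(w\ne y),
\end{equation}
and let $\chi_A=\det(t-C_A)$. An entry off the diagonal is non--zero exactly when $w,y$ are joined. For $q=1$ we have $\mu_i=\xi_i$ and $c(\pm e_i\pm e_j)=2x_ix_j$, so these are the matrices of \cite{PPN}.

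On a block $A$ of energy $E$, the operator $ad(\NF)$ is $\ii\,(E+(q+1)C_A)$; see \cite{PP} and \cite[\S1]{V}. There the diagonal is written in terms of $A_r=[u^r\bar u^r]_0$. The two expressions agree because $(q+1)^2A_q-\partial_{\xi_i}A_{q+1}=(q+1)\mu_i$, as one sees from the coefficient of $\zeta_i$ in $\zeta_i\partial_{\zeta_i}(u^{q+1}\bar u^q)$. This description of $ad(\NF)$ is needed only for Corollary \ref{dyn}.

\part{Spheres and hyperplanes}

\section{The geometric problem}

\subsection{Vertices in a coordinate plane}

\begin{lemma}\label{plane}
Let $w$ be a vertex, let $k=k(w)$ and let $i\ne j$. There is at most one vertex $y\ne w$ such that $E(y)=E(w)$ and $y-w$ is supported in $\{i,j\}$. If it exists, one of the following holds.
\begin{enumerate}
\item[(a)] $y-w=d(e_i-e_j)$ for an integer $d\neq0$, and
\begin{equation}\label{hyp}
\Big(k-\frac{v_i+v_j}2,\;v_i-v_j\Big)=-\frac{\eta(w)\,d}2\,|v_i-v_j|^2 .
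\end{equation}
In particular $|k-v_i|$ and $|k-v_j|$ are at least $\frac{|d|-1}2|v_i-v_j|$.
\item[(b)] $y-w=\pm(e_i+e_j)$, and
\begin{equation}\label{sph}
|k-v_i|^2+|k-v_j|^2=|v_i-v_j|^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $k(-w)=k(w)$ and $E(-w)=-E(w)$, we may assume $\eta(w)=1$. A translation of $S$ does not change $E$, and a dilation rescales it. So we may take $v_i=b/2$ and $v_j=-b/2$ with $|b|=1$. Write $k=\sigma b+k^\perp$ with $k^\perp$ orthogonal to $b$.

If $\eta(y)=1$, then $y-w=d(e_i-e_j)$, and equality of the energies reads $(\sigma+d)^2=\sigma^2$. Thus $\sigma=-d/2$, which is \eqref{hyp}, and $|\sigma|\ge1/2$.

If $\eta(y)=-1$, then $y-w=-e_i-e_j+d(e_i-e_j)$, and equality of the energies reads
\[
\sigma^2+(\sigma+d)^2+2|k^\perp|^2=1/2 .
\]
Now $\sigma^2+(\sigma+d)^2\ge d^2/2$. So $d\ne0$ would force $k^\perp=0$ and $\sigma=\pm1/2$, that is $k\in S$. Hence $d=0$ and $|k|=1/2$, which is \eqref{sph}. Moreover $|\sigma|<1/2$, again because $k\notin S$.

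In both cases $y$ is determined by $\sigma$, and the two ranges of $\sigma$ are disjoint.
\end{proof}

In particular, two distinct vertices of equal energy differ in at least two coordinates.

\subsection{An impossible configuration}
Let $A$ be an isoenergetic set, and let $B_i$, $i\in I$, be subsets of $A$, where $I\subset\{1,\dots,m\}$. We say that $w\in A$ \emph{separates} $i$ from $j$ if it lies in exactly one of $B_i,B_j$.

\begin{proposition}\label{geom}
Suppose that, whenever $w$ separates $i$ from $j$, the following hold.
\begin{enumerate}
\item[(a)] There is a vertex $y=w+d(e_i-e_j)\in A$, with $|d|\ge4$, which also separates $i$ from $j$.
\item[(b)] There are $l\in I\setminus\{i,j\}$ and vectors $\ell,\ell'$ of the form $\pm e_i\pm e_l$, with $\ell_l=\ell'_l$, such that $w+\ell\in A$ and $y+\ell'\in A$.
\end{enumerate}
Then all the sets $B_i$ are equal.
\end{proposition}

\begin{proof}
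If not, choose $w,i,j$ such that $w$ separates $i$ from $j$ and $|v_i-v_j|$ is as large as possible. Take $y,l,\ell,\ell'$ as in (a) and (b).

The vertex $w$ does not separate $i$ from $l$. Otherwise (a) would give a second vertex, besides $w+\ell$, which differs from $w$ only in the coordinates $i,l$, against Lemma \ref{plane}. Hence $w$ separates $l$ from $j$. For the same reason so does $y$.

Suppose that $\ell$ is red, and put $k=k(w)$. By (a) for the pairs $(i,j)$ and $(l,j)$, and by Lemma \ref{plane}, we have $|k-v_i|\ge\frac32|v_i-v_j|$ and $|k-v_l|\ge\frac32|v_l-v_j|$. Then \eqref{sph} gives
\[
|v_i-v_l|^2\ge\tfrac94\big(|v_i-v_j|^2+|v_l-v_j|^2\big)\ge\tfrac98|v_i-v_l|^2 ,
\]
which is absurd. The same argument at $y$ shows that $\ell'$ is not red.

So both edges are black, and $\ell_l=\ell'_l$ gives $\ell=\ell'$. Write \eqref{hyp} for this edge at $w$ and at $y$, and subtract. We find that $k(y)-k(w)=\pm d(v_i-v_j)$ is orthogonal to $v_i-v_l$. The triangle $v_iv_jv_l$ thus has a right angle at $v_i$, and $|v_l-v_j|>|v_i-v_j|$. Since $w$ separates $l$ from $j$, this contradicts our choice.
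\end{proof}

\part{The irreducibility theorem}

\section{The matrices}

\subsection{Specializations}
The matrix $C$ is self--adjoint for the bilinear form $\langle f,g\rangle=\sum_w\eta(w)f(w)g(w)$. Its entries are homogeneous of degree $2q$ in $x$.

Call a matrix indexed by vertices \emph{graded in $r$} if its $(w,y)$ entry is $x_r^{|w_r-y_r|}$ times a power series in $\xi_r$. Products of graded matrices are graded, and so is the inverse of a graded matrix which is invertible at $x_r=0$. By its definition $C$ is graded in every index. In particular $\chi_A\in\Z[t,\xi]$.

Let $J$ be a non--empty set of indices. A \emph{$J$--set} is an isoenergetic set whose vertices have the same coordinates outside $J$. An isoenergetic set $A$ is the disjoint union of its maximal $J$--sets, which we call its \emph{$J$--slices}. Let $C^J_A$ and $\chi^J_A$ be obtained by setting $x_r=0$ for all $r\notin J$. Then $C_A^J$ is the direct sum of the matrices of the $J$--slices.

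All these polynomials are monic in $t$, and homogeneous when $t$ has degree $q$ and each $\xi_i$ has degree $1$. So we may set one of the variables $\xi_i$, $i\in J$, equal to $1$ without affecting factorizations or greatest common divisors.

\subsection{Two indices}
Graphs with one edge are studied in \cite{V}, where further variables are available and divisibility by the primes of $q+1$ is also used. We need the case of exactly two variables.

\begin{lemma}\label{two}
If a $\{1,2\}$--set $A$ consists of two joined vertices, then $\chi_A^{\{1,2\}}$ is irreducible over $\Q$.
\end{lemma}

\begin{proof}
We show that the discriminant is not a square in $\Q[\xi_1,\xi_2]$. By Lemma \ref{plane} there are two cases.

For a red edge the discriminant is $(\mu_1+\mu_2)^2-4c(e_1+e_2)^2$. At $\xi=(1,1)$ it equals $4q^2\big(\binom{2q}{q+1}^2-\binom{2q}{q}^2\big)$, which is negative.

For a black edge $d(e_1-e_2)$, with $1\le d\le q$, it is $d^2(\mu_1-\mu_2)^2+4c^2$, where $c=c(de_1-de_2)$. Suppose that this equals $R^2$. As $R$ has no zero in the open positive quadrant, we may take it positive there, and then it is symmetric in $\xi_1,\xi_2$. The polynomials $f_\pm=\frac12\big(R\pm d(\mu_1-\mu_2)\big)$ are exchanged by this symmetry, so they have the same content. Their product is $c^2\in(q+1)^2\Z[\xi]$. By Gauss's lemma both lie in $(q+1)\Z[\xi]$. But the coefficient of $\xi_1^q$ in $f_+-f_-$ is $dq$, which is not divisible by $q+1$.
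\end{proof}

\subsection{One dominant variable}
From now on $q$ is odd, and \emph{we divide $C$ by $q^2(q+1)/2$}. This only rescales $t$. Put
\[
\gamma=\frac2{q(q+1)},\qquad \nu=\frac{2(q-1)}q,\qquad\theta=\frac{(2/q)^2}{\gamma}=\frac{2(q+1)}q .
\]
Set $x_1=1$ and expand in the other variables. For distinct $i,j\ne1$ the definitions give, up to terms of higher degree,
\begin{equation}\label{exp}
\begin{aligned}
C_{ww}&=\gamma w_1+\sum_{r\ne1}(w_r+\nu w_1)\xi_r+\cdots,\\
C_{wy}&=\eta(y)\,\tfrac2q\,x_i+\cdots&&\text{if } w-y=\pm e_1\pm e_i,\\
C_{wy}&=\eta(y)\,2x_ix_j+\cdots&&\text{if } w-y=\pm e_i\pm e_j .
\end{aligned}
\end{equation}
Of course any index can take the place of $1$. Let $\Z_{(2)}$ be the ring of fractions with odd denominator. Since $q$ is odd,
\begin{equation}\label{odd}
\nu,\ \theta\in4\Z_{(2)} .
\end{equation}

\section{Irreducibility and separation}

\subsection{Labelling the eigenvalues}\label{label}
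Let $o=(j_1,\dots,j_s)$ be an ordering of a set $J$ of indices. Set $x_{j_1}=1$ and
\[
\F_o=\Q((x_{j_2}))\cdots((x_{j_s})) .
\]
Given $f\in\F_o$, put $x_{j_s}=0$, then $x_{j_{s-1}}=0$, and so on. If no pole is met we reach a rational number $\lim f$. Let $\OO=\OO_o$ be the ring of the elements whose limit exists and lies in $\Z_{(2)}$. Its units are the elements whose limit is a unit of $\Z_{(2)}$, and $f^2\in16\,\OO$ implies $f\in4\,\OO$. Congruences modulo $4$ or $16$ are always meant in $\OO$.

To each vertex $w$ of an isoenergetic set $A$ we shall attach an eigenvalue $\lambda^o_w=\lambda^o_{A,w}\in\F_o$ of $C^J_A$, and an eigenvector $\psi^o_w$ supported on the $J$--slice of $w$. They depend only on this slice. We construct them while proving the following two statements by induction on $|J|$.

\medskip
\noindent\Sep{J}\quad\emph{For every ordering $o$ of $J$, if $\lambda^o_{A,w}=\lambda^o_{A',w'}$ then $w_j=w'_j$ for all $j\in J$.}

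\medskip
\noindent\Ord{J}\quad\emph{Let $A$ be a $J$--set and $U$ a monic factor of $\chi^J_A$. The set}
\[
A(U)=\{w\in A: U(\lambda_w^o)=0\}
\]
\emph{does not depend on the ordering $o$, and no binary edge joins it to its complement in $A$.}
\medskip

If $J=\{j\}$, a $J$--set is a single vertex. We put $\lambda^o_w=\gamma w_j$, and take for $\psi_w^o$ the coordinate vector $\mathbf 1_w$. Both statements are then clear.

Now let $o=(o',r)$, and assume \Sep{J\setminus\{r\}}. Two vertices of a $J$--set differ in some coordinate of $J\setminus\{r\}$, by Lemma \ref{plane}. So the eigenvalues $\lambda_w^{o'}$ of a $J$--set at $x_r=0$ are distinct. By Hensel's lemma they lift to distinct eigenvalues $\lambda_w^o\in\F_{o'}[[\xi_r]]$. Likewise $\psi_w^{o'}$ lifts to a unique eigenvector $\psi_w^o$ over $\F_{o'}[[x_r]]$ with $\langle\psi^o_w,\psi^o_w\rangle=\eta(w)$.

The $\psi_w^o$ form an orthogonal basis, and $\lim\psi_w^o=\mathbf 1_w$. In the basis $\psi^{o'}_z$ the matrix $\lambda_w^o-C^J$ is graded in $r$, and one finds $\psi_w^o$ by inverting its submatrix on the other vertices of the slice. Therefore
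\begin{equation}\label{decay}
\psi_w^o(z)\in x_r^{|z_r-w_r|}\,\F_{o'}[[\xi_r]] .
\end{equation}

Since $\chi_A^J$ splits over $\F_o$, each of its monic factors over $\C$ has its coefficients in $\F_o\cap\C[\xi]=\Q[\xi]$. So it makes no difference whether we factor over $\Q$ or over $\C$.

\medskip
\emph{From here to the end of \S\ref{step} we fix a set $I$ of at least two indices, and we assume that \textup{(Sep)} and \textup{(Ord)} hold for all its non--empty proper subsets.} The letter $J$ denotes such a subset, and all indices belong to $I$.

\subsection{Perturbation theory modulo $4$}
Fix an isoenergetic set $A$ and an ordering $o$ of $J$, and omit $o$ from the notation. Expand $C$ in the variables outside $J$. Let $X_r$, $Y_r$, $X_{ij}$ be the coefficients of $x_r$, $x_r^2$, $x_ix_j$. Put
\[
b_r(y,w)=b_r(w,y)=\langle\psi_y,X_r\psi_w\rangle .
\]
This vanishes unless the part of $y-w$ outside $J$ is $\pm e_r$. In that case $\sum_{j\in J}(y_j-w_j)$ is odd, so $\lambda_y\ne\lambda_w$ by \Sep{J}. In the sums below, terms with zero numerator are omitted.

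The usual Rayleigh--Schr\"odinger formulas \cite[Chapter II]{K} give
\begin{gather}
\psi_w^{(o,r)}=\psi_w+x_r\sum_z\eta(z)\frac{b_r(z,w)}{\lambda_w-\lambda_z}\,\psi_z+O(x_r^2),\label{RS1}\\
\lambda_w^{(o,r)}=\lambda_w+a_r(w)\,\xi_r+O(\xi_r^2),\notag\\
a_r(w)=\eta(w)\langle\psi_w,Y_r\psi_w\rangle+\sum_z\eta(w)\eta(z)\frac{b_r(z,w)^2}{\lambda_w-\lambda_z}.\label{RS2}
\end{gather}

\begin{definition}
Let $i,j\notin J$ be distinct. Two distinct vertices $w,y\in A$ are \emph{$(i,j)$--twins} for $o$ if $y-w$ is supported in $\{i,j\}$ and $\lambda_y=\lambda_w$. Their \emph{distance} is $d=|y_i-w_i|=|y_j-w_j|$.
\end{definition}

By Lemma \ref{plane} the distance is well defined, and a vertex has at most one $(i,j)$--twin. For twins at distance $1$ put
\begin{equation}\label{defg}
g(y,w)=\langle\psi_y,X_{ij}\psi_w\rangle+\sum_z\eta(z)\frac{b_i(y,z)b_j(z,w)+b_j(y,z)b_i(z,w)}{\lambda_w-\lambda_z}.
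\end{equation}

\begin{lemma}\label{adic}
For $r\notin J$ we have:
\begin{enumerate}
\item[(i)] $b_r(y,w)^2/(\lambda_w-\lambda_y)\in4\,\OO$ whenever $b_r(y,w)\ne0$;
\item[(ii)] $a_r(w)\equiv w_r\pmod4$;
\item[(iii)] $g(y,w)\equiv2\pmod4$ for twins at distance $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that (i) implies (ii) and (iii) for the same $o$. Say that $o$ begins with the index $1$. By \eqref{exp}, the first term of \eqref{RS2} has limit $w_r+\nu w_1$. So (ii) follows from (i) and \eqref{odd}. The first term of \eqref{defg} has limit $\pm2$. Since $\lambda_y=\lambda_w$, the square of $b_i(y,z)b_j(z,w)/(\lambda_w-\lambda_z)$ is a product of two quotients as in (i). It lies in $16\,\OO$, so the term itself lies in $4\,\OO$. The same holds with $i,j$ exchanged, and (iii) follows.

We prove (i) by induction on $|J|$. If $J=\{1\}$, then $y-w=\pm e_1\pm e_r$ by Lemma \ref{plane}. The quotient is $\pm\theta$ by \eqref{exp}, and \eqref{odd} applies.

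Let $o=(o',s)$, and mark with a prime the quantities attached to $o'$. By \eqref{decay}, and since $X_r$ is graded in $s$,
\[
b_r(y,w)\in x_s^{|y_s-w_s|}\,\F_{o'}[[\xi_s]] .
\]
Suppose first that $\lambda'_w\ne\lambda'_y$. Then the quotient has no pole at $x_s=0$. Its value there is $0$ if $y_s\ne w_s$, and is $b'_r(y,w)^2/(\lambda'_w-\lambda'_y)$ if $y_s=w_s$. So it lies in $4\,\OO$.

Suppose next that $\lambda'_w=\lambda'_y$. By \Sep{J\setminus\{s\}}, the vector $y-w$ is supported in $\{r,s\}$. Thus $w,y$ are $(r,s)$--twins for $o'$, at distance $1$. Substitute \eqref{RS1} for both eigenvectors in the definition of $b_r$, together with $X_r=X'_r+x_sX'_{rs}+O(x_s^2)$. This gives
\[
b_r(y,w)=g'(y,w)\,x_s+O(x_s^2).
\]
On the other hand $\lambda_w-\lambda_y=(a'_s(w)-a'_s(y))\xi_s+O(\xi_s^2)$. By (ii) for $o'$ the leading coefficient is $\equiv\pm1\pmod 4$, so it is a unit. By (iii) for $o'$, the value $g'(y,w)^2/(a'_s(w)-a'_s(y))$ of the quotient at $x_s=0$ lies in $4\,\OO_{o'}$.
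\end{proof}

\subsection{Two small variables}
Let $i,j\notin J$ be distinct, let $A$ be a $(J\cup\{i,j\})$--set, and write $\chi=\chi_A^{J\cup\{i,j\}}$. Fix $w\in A$ and put $\lambda=\lambda^o_w$. By \Sep{J}, the only vertices of $A$ with this eigenvalue are $w$ and its $(i,j)$--twin, if it has one. We describe $\chi$ in the ring
\[
\mathcal R=\F_o[[t-\lambda,\xi_i,\xi_j]] .
\]

\begin{lemma}\label{local}
There is a series $\alpha_w\in\F_o[[\xi_i,\xi_j]]$ with
\begin{equation}\label{axes}
\alpha_w|_{\xi_j=0}=\lambda_w^{(o,i)},\qquad\alpha_w|_{\xi_i=0}=\lambda_w^{(o,j)},
\end{equation}
and a similar series $\alpha_y$ if $w$ has a twin $y$, for which the following hold.
\begin{enumerate}
\item[(i)] If $w$ has no twin, then $\chi$ is a unit of $\mathcal R$ times $t-\alpha_w$.
\item[(ii)] If $w$ has a twin $y=w+\ell$ at distance $d$, then $\chi$ is a unit of $\mathcal R$ times
\begin{equation}\label{quad}
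(t-\alpha_w)(t-\alpha_y)-(\xi_i\xi_j)^d\,h,\qquad h\in\mathcal R .
\end{equation}
The series $D=\alpha_y-\alpha_w=p_i\xi_i+p_j\xi_j+\cdots$ is divisible neither by $\xi_i$ nor by $\xi_j$, and $p_i\equiv\ell_i$, $p_j\equiv\ell_j\pmod4$.
\item[(iii)] If $d=1$, the constant term of $h$ is $h_0\equiv-4\ell_i\ell_j\pmod{16}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t-C$ in the basis $\psi^o_z$. It is graded in $i$ and in $j$, and diagonal at $x_i=x_j=0$. Its submatrix on the vertices other than $w$ and its twin has a determinant which is a unit of $\mathcal R$. So $\chi$ is a unit times the determinant of the Schur complement of this submatrix. The Schur complement is again graded. When there is a twin it has the form
\[
\begin{pmatrix}t-f_w&-(x_ix_j)^df_{wy}\\-(x_ix_j)^df_{yw}&t-f_y\end{pmatrix},
\]
with all the $f$'s in $\mathcal R$, and $f_w\equiv f_y\equiv\lambda$ modulo $(\xi_i,\xi_j)$. When there is no twin it has the single entry $t-f_w$.

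By Weierstrass preparation $t-f_w=\epsilon_w(t-\alpha_w)$, where $\epsilon_w$ is a unit with constant term $1$, and similarly for $y$. This gives (i), and \eqref{quad} with $h=f_{wy}f_{yw}/\epsilon_w\epsilon_y$.

At $\xi_j=0$ the matrix splits into $(J\cup\{i\})$--slices, and $y$ is not in the slice of $w$. Hence $t-f_w$ becomes a unit times the polynomial of this slice. This proves the first formula in \eqref{axes}, and the second is symmetric.

If $\xi_j$ divided $D$, then \eqref{axes} and \Sep{J\cup\{i\}} would give $y_i=w_i$, which is false. The same argument applies to $\xi_i$. By \eqref{axes} we also have $p_i=a_i(y)-a_i(w)$ and $p_j=a_j(y)-a_j(w)$, so the congruences follow from Lemma \ref{adic}(ii).

If $d=1$, the constant terms of $f_{wy}$ and $f_{yw}$ are $\eta(w)g$ and $\eta(y)g$, with $g$ given by \eqref{defg}. Thus $h_0=\eta(w)\eta(y)g^2$. Here $g^2\equiv4\pmod{16}$ by Lemma \ref{adic}(iii), and $\eta(w)\eta(y)=-\ell_i\ell_j$.
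\end{proof}

\subsection{Recovering an edge from an eigenvalue}

\begin{lemma}\label{jet}
Let $o$ be an ordering of $J$ and let $i\notin J$. Let $w,w'$ be vertices of an isoenergetic set $A$ such that $w_i\ne w'_i$ and
\[
\lambda_w^{(o,i)}\equiv\lambda_{w'}^{(o,i)}\pmod{\xi_i^3}.
\]
Then there are $l\in J$ and vectors $\ell,\ell'$ of the form $\pm e_i\pm e_l$, with $\ell_l=\ell'_l$, such that $w+\ell\in A$ and $w'+\ell'\in A$.
\end{lemma}

\begin{proof}
We use induction on $|J|$. Let $J=\{1\}$. The constant terms give $w_1=w'_1$. By Lemma \ref{plane}, the $\{1,i\}$--slices of $w$ and $w'$ have at most two vertices each.

If $q\ge3$, formula \eqref{RS2} gives $a_i(w)-w_i-\nu w_1\in\{0,\pm\theta\}$, and likewise for $w'$. Hence $w_i-w_i'\in\{\pm\theta,\pm2\theta\}$. These numbers are not integers, so this case does not occur.

If $q=1$ and $w$ has no neighbour in its slice, then $\lambda_w^{(o,i)}=w_1+w_i\xi_i$. If it has the neighbour $w+\ell$, the $2\times2$ matrix gives
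\[
\lambda_w^{(o,i)}=w_1+(w_i+4\ell_i)\xi_i+12\ell_1\xi_i^2+O(\xi_i^3).
\]
As $w_i\ne w'_i$, at least one of $w,w'$ has a neighbour. The coefficient of $\xi_i^2$ then shows that both have one, and that $\ell_1=\ell'_1$.

Now let $o=(o',s)$. Apply Lemma \ref{local} to the ordering $o'$, the indices $i,s$ and the $(J\cup\{i\})$--slice of $w$. By \eqref{axes} we can write
\[
\lambda_w^{(o,i)}=\alpha_w+T,\qquad T=T_1\xi_i+T_2\xi_i^2+\cdots,\qquad T_k\in\F_{o'}((x_s)).
\]
We have $\mathcal R=\F_{o'}[[t-\alpha_w,\xi_i,\xi_s]]$, and $T$ is divisible by $\xi_i$. So we may substitute $T$ for $t-\alpha_w$ in the elements of $\mathcal R$. If $w$ has no $(i,s)$--twin we get $T=0$. If it has the twin $w+\ell$, at distance $d$, we get
\[
T(T-D)=(\xi_i\xi_s)^dh .
\]
Write $D=D_0+D_1\xi_i+\cdots$, so that $D_0=p_s\xi_s+O(\xi_s^2)$ is non--zero and $D_1=p_i+O(\xi_s)$. We compare the coefficients of $\xi_i$ and of $\xi_i^2$.
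\begin{itemize}
\item If $d\ge3$, then $T_1=T_2=0$.
\item If $d=2$, then $T_1=0$ and $D_0T_2=O(\xi_s^2)$. Since $p_s\equiv2\pmod4$ is not zero, $T_2=O(\xi_s)$.
\item If $d=1$, then $p_s$ is a unit and $T_1=-h_0/p_s+O(\xi_s)$, where $-h_0/p_s\equiv4\ell_i\pmod{16}$. Next $D_0T_2=T_1(T_1-D_1)+O(\xi_s)$. So $T_2$ has a simple pole at $\xi_s=0$, with residue
\[
\frac{h_0}{p_s^2}\Big(p_i+\frac{h_0}{p_s}\Big)\equiv-4\ell_s\pmod{16}.
\]
\end{itemize}
Thus the coefficient of $\xi_i^2$ in $\lambda_w^{(o,i)}$ has a pole at $\xi_s=0$ exactly when $w$ has a twin at distance $1$, and then the residue determines $\ell_s$. The same is true for $w'$.

If there is a pole, the lemma holds with $l=s$. If there is none, then $T_1,T_2$ vanish at $\xi_s=0$, both for $w$ and for $w'$. Setting $\xi_s=0$ in the first three coefficients and using \eqref{axes}, we obtain $\lambda_w^{(o',i)}\equiv\lambda_{w'}^{(o',i)}\pmod{\xi_i^3}$. The inductive hypothesis now applies.
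\end{proof}

\section{The separation lemma}

\begin{lemma}[Separation]\label{sep}
\Ord{I} implies \Sep{I}.
\end{lemma}

\begin{proof}
Let $o=(o',r)$ be an ordering of $I$, and suppose that $\lambda^o_{A,w}=\lambda^o_{A',w'}$. We may assume that $A$ and $A'$ are $I$--sets. Let $U$ be the greatest common divisor of $\chi_A^I$ and $\chi_{A'}^I$. Matching the roots of $U$ gives a bijection $y\mapsto y'$ from $A(U)$ to $A'(U)$, with $\lambda^o_{A,y}=\lambda^o_{A',y'}$, which sends $w$ to $w'$.

Set $\xi_r=0$. By \Sep{I\setminus\{r\}}, the vertices $y,y'$ have the same coordinates in $I\setminus\{r\}$. Comparing the coefficients of $\xi_r$, we see from Lemma \ref{adic}(ii) that the integers $y'_r-y_r$ are multiples of $4$. The coordinates outside $I$ are constant on $A$ and on $A'$, so $y'_r-y_r$ equals $\eta(y')-\eta(y)$ plus a constant. Any two of these multiples of $4$ therefore differ by at most $4$. Hence they are all $\ge0$ or all $\le0$.

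By \Ord{I}, we can compute $A(U)$ and $A'(U)$ with an ordering which begins with $r$. Taking limits for that ordering gives
\[
\prod_{y\in A(U)}(t-\gamma y_r)=U|_{\xi=e_r}=\prod_{y'\in A'(U)}(t-\gamma y'_r).
\]
So $\sum_y(y'_r-y_r)=0$, and all the differences vanish. In particular $w_r=w'_r$.
\end{proof}

\section{Irreducibility theorem}

\subsection{The inductive step}\label{step}

\begin{proposition}\label{ord}
\Ord{I} holds.
\end{proposition}

\begin{proof}
Let $A$ be an $I$--set and let $U$ be a monic factor of $\chi_A^I$.

Suppose that $|I|=2$, so that $A$ has at most two vertices. If there is no edge, the matrix is diagonal and $\lambda^o_w$ is its $(w,w)$ entry for both orderings. If there is an edge, $U$ is $1$ or $\chi_A^I$ by Lemma \ref{two}. In either case the claim holds. Assume from now on that $|I|\ge3$.

\smallskip
\emph{Step 1: the sets $B_i$.} For an ordering $(o',i)$ of $I$, let $B_i$ be the set of the $w\in A$ with $U(\lambda_w^{(o',i)})=0$. Then
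\begin{equation}\label{face}
U|_{\xi_i=0}=\prod_{w\in B_i}(t-\lambda_w^{o'}),
\end{equation}
and the $\lambda_w^{o'}$, $w\in A$, are distinct. So for each $(I\setminus\{i\})$--slice $A'$ we have $B_i\cap A'=A'(U')$, where $U'$ is the greatest common divisor of $U|_{\xi_i=0}$ and $\chi_{A'}^{I\setminus\{i\}}$. By \Ord{I\setminus\{i\}}, the set $B_i$ does not depend on $o'$, and no binary edge $\ell$ with $\ell_i=0$ joins it to its complement.

Every binary edge misses some index of $I$. It is therefore enough to prove that the $B_i$ are all equal. We verify the hypotheses of Proposition \ref{geom}.

\smallskip
\emph{Step 2: a separating vertex has a twin.} Let $w$ separate $i$ from $j$. Fix an ordering $o$ of $J=I\setminus\{i,j\}$, and use the notation of Lemma \ref{local}. By \eqref{face}, the multiplicity of $\lambda=\lambda_w^o$ as a root of $U|_{\xi_i=\xi_j=0}$ is the number of vertices of $B_i$ with eigenvalue $\lambda$. It is also the corresponding number for $B_j$. Hence $w$ has a twin $y$, and each of $B_i,B_j$ contains exactly one of $w,y$. So $y$ also separates $i$ from $j$. What remains to be proved is symmetric in $w,y$, so we may assume that $w\in B_i$ and $y\in B_j$.

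Since $\lambda$ is a simple root, Hensel's lemma lifts it to a root $\rho\in\F_o[[\xi_i,\xi_j]]$ of $U$. By \eqref{face} and \eqref{axes},
\[
\rho\equiv\alpha_w\pmod{\xi_i},\qquad\rho\equiv\alpha_y\pmod{\xi_j}.
\]
As $D$ is divisible by neither variable, $\xi_i$ does not divide $\rho-\alpha_y$, and $\xi_j$ does not divide $\rho-\alpha_w$. Now $\rho$ is a root of \eqref{quad}, so unique factorization gives
\[
\rho-\alpha_w=\xi_i^d\phi,\qquad\rho-\alpha_y=\xi_j^d\phi',\qquad\phi\phi'=h|_{t=\rho},
\]
with $\phi,\phi'\in\F_o[[\xi_i,\xi_j]]$. Subtracting,
\begin{equation}\label{contact}
D=\xi_i^d\phi-\xi_j^d\phi' .
\end{equation}

\emph{Step 3: the twin is far away.} If $d=1$, then \eqref{contact} shows that $\phi,\phi'$ have constant terms $p_i,-p_j$. So $h_0=-p_ip_j$ is a unit of $\OO$. This contradicts Lemma \ref{local}(iii).

Thus $d\ge2$, and \eqref{contact} gives $p_i=0$. Since $p_i\equiv\pm d\pmod4$, we get $d\ge4$. By Lemma \ref{plane}, $y-w=\pm d(e_i-e_j)$. This is hypothesis (a).

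Finally set $\xi_j=0$ in \eqref{contact}. We find $\lambda_y^{(o,i)}\equiv\lambda_w^{(o,i)}\pmod{\xi_i^4}$, while $y_i\ne w_i$. Lemma \ref{jet} now gives hypothesis (b).
\end{proof}

Proposition \ref{ord} and Lemma \ref{sep} complete the induction. Hence \Sep{J} and \Ord{J} hold for all $J$.

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
Take $J=\{1,\dots,m\}$. The finite connected sets $A,A'$ are $J$--sets. The roots of $\chi_A$ are the $\lambda^o_{A,w}$, $w\in A$, and by \Sep{J} each root determines its vertex. This proves (i) and (ii) of Theorem \ref{T2}.

Suppose that $A$ is connected by its binary edges, and let $U$ be a monic factor of $\chi_A$ over $\C$. Then $U$ has rational coefficients, as noted in \S\ref{label}. By \Ord{J}, the set $A(U)$ is empty or equal to $A$. So $U=1$ or $U=\chi_A$, which is (iii). Theorem \ref{T1} is the case $q=1$. \qed

\subsection{Proof of Corollary \ref{dyn}}\label{pdyn}
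We return to the normalization \eqref{matrix}. On a block $A$ of energy $E$, the eigenvalues of $ad(\NF)$ are $\ii(E+(q+1)\lambda)$, where $\lambda$ is a root of $\chi_A$. All these roots vanish at $\xi=0$.

(i) We must show that countably many discriminants, resultants and determinants are non--zero polynomials in $\xi$. The discriminants are non--zero by Theorem \ref{T2}(i). The resultant of two blocks is non--zero at $\xi=0$ if their energies differ, and is non--zero by Theorem \ref{T2}(ii) if they agree. The determinant of a block is non--zero at $\xi=0$ if $E\ne0$.

Let $E=0$, and suppose that $t$ divides $\chi_A$. The set $-A$ is a block with $C_{-A}=-C_A$, so $t$ also divides $\chi_{-A}$. By Theorem \ref{T2}(ii), $A=-A$. Then $|A|$ is even and $\chi_A$ is an even function of $t$. So $t^2$ divides $\chi_A$, against Theorem \ref{T2}(i).

(ii) A block without red edges has a real symmetric matrix. If $w,y$ are joined by a red edge, then $|k(w)|^2+|k(y)|^2=\pm\sum_i(w_i-y_i)|v_i|^2$. So $k(w)$ lies in a fixed finite subset of $\Z^n$. Two vertices with the same color and the same $k$ differ by an element of $\ker\eta\cap\ker\pi$. Translation by such an element permutes the blocks, and adds real scalars to their matrices. It therefore suffices to treat finitely many blocks.

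Put $J_s=\{1,\dots,s\}$. We claim that, on a non--empty open subset of $\R_+^s$, all the $J_s$--slices of these blocks have real eigenvalues. This is clear for $s=1$. Assume it for $s$. By \S\ref{label}, the polynomial of a $J_{s+1}$--slice has no multiple factor when $\xi_{s+1}=0$. Choose a point of the open set at which none of the finitely many resulting discriminants vanishes. There the roots are real and simple, so they stay real at all nearby points of $\R_+^{s+1}$. The case $s=m$ is (ii). \qed

\end{document}
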